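\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\bs}{\mathsf{bs}}
\newcommand{\cbs}{\mathsf{cbs}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\FC}{\mathsf{FC}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\CMM}{\mathsf{CMM}}
\newcommand{\CGpub}{\mathsf{CG}^{\mathrm{pub}}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Star}{\mathsf{Star}}
\newcommand{\zone}{\{0,1\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Open Problem}

\title{Games on Forests and the Power of\\ Critical Block Sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Critical block sensitivity ($\cbs$) and the classical adversary bound are two query measures that lift to randomized communication complexity with gadgets of constant size. We determine how far apart they can be, and how large they can be on constraint satisfaction problems.

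We prove that the classical adversary bound of every partial Boolean function is $O(\cbs^2)$, and we give a function for which this is tight. The largest gap previously known was a power $3/2$. The upper bound follows from a stronger inequality: the positive \emph{quantum} adversary bound is at most $2\,\cbs$. For total functions we obtain the bound $2\sqrt{\bs^0\bs^1}$ on the positive adversary, which strengthens the certificate complexity barrier to a block sensitivity barrier.

These results come from a characterization of $\cbs$, within a factor of two, by graphs on copies of inputs in which every index is supported on a forest-like subgraph.

Finally, we show that the problem of finding a violated constraint, in any unsatisfiable system of arity $k$ on $n$ Boolean variables, has classical adversary bound and critical block sensitivity $O(n\log k/\log n)$. This is tight for every even $k\geq4$. In particular, the $\Omega(n/\log n)$ bound of G\"o\"os and Pitassi is the best that either method can give for formulas of bounded width.
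\end{abstract}

\tableofcontents

\section{Introduction}

Many lower bounds in proof complexity and monotone circuit complexity are proved in two steps. One first shows that a search problem is hard for decision trees, and then composes it with a gadget to make it hard for communication protocols. The smaller the gadget, the less is lost. Huynh and Nordstr\"om~\cite{HN12} introduced a variant of block sensitivity for this purpose, and G\"o\"os and Pitassi~\cite{GP18} showed that it lifts to randomized communication complexity with a gadget of constant size.

A \emph{search problem} $S$ assigns a nonempty set $S(x)$ of valid answers to each $x\in\zone^n$. The input $x$ is \emph{critical} if $|S(x)|=1$. A \emph{solution function} is a map $F$ with $F(x)\in S(x)$ for all $x$. Let $x^B$ be $x$ with the bits in $B$ flipped. The block $B$ is \emph{sensitive} at $x$ if $F(x^B)\neq F(x)$, and $\bs(F,x)$ is the largest number of pairwise disjoint sensitive blocks at $x$.

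\begin{definition}[Critical block sensitivity]
For a search problem $S$,
\[
\cbs(S)=\min_{F}\ \max_{x\text{ critical}}\ \bs(F,x),
\]
where $F$ ranges over the solution functions of $S$.
\end{definition}

We regard a partial Boolean function $f$ as the search problem in which both answers are valid outside the domain $\Dom(f)$. Its critical inputs are then the points of $\Dom(f)$, and its solution functions are its total extensions. If $f$ is total, then $\cbs(f)=\bs(f)$.

A small example shows why the extension matters. Let $f$ be defined on the unit vectors $e_1,\dots,e_n$, with $n$ even, and let $f(e_i)=1$ exactly when $i>n/2$. Inside the domain, any two sensitive blocks at $e_i$ share the index $i$. However, for $i\leq n/2<j$, an extension must give some value to the point $e_i+e_j$. This makes $\{j\}$ sensitive at $e_i$, or $\{i\}$ sensitive at $e_j$. There are $n^2/4$ such pairs and $n$ inputs, so $\cbs(f)\geq n/4$. We will see that every lower bound on the critical block sensitivity of a partial Boolean function can be proved, up to a factor of two, by choosing midpoints in this way.

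\subsection{Motivation and earlier work}

Anshu, Ben-David and Kundu~\cite{ABK21} showed that the classical adversary bound $\CMM$ also lifts with a gadget of constant size, and that $\cbs=O(\CMM)$. They separated the two measures by a power $3/2$, using total functions of Gilmer, Saks and Srinivasan~\cite{GSS16} (see also~\cite{APV18}). This leaves the following problem.

\begin{quote}
\emph{How much stronger than critical block sensitivity can the classical adversary be?}
\end{quote}

For total functions, $\CMM$ equals fractional certificate complexity $\FC$ up to constants~\cite{AKPV}, so it is $O(\bs^2)$ by Nisan's bound on certificate complexity~\cite{Nis91}. Nisan's argument uses the sensitivity at the far end of a minimal block. For a partial function, that point may lie outside the domain, where $\cbs$ imposes no condition. We know of no earlier bound on $\CMM$ in terms of $\cbs$ alone for partial functions. Recent work on critical block sensitivity and its fractional version includes~\cite{HKMP26,KLLPV26}.

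The main applications concern the problem of finding a violated constraint in an unsatisfiable system. G\"o\"os and Pitassi~\cite{GP18} gave systems of bounded arity on $n$ variables with $\cbs=\Omega(n/\log n)$, and derived monotone circuit depth lower bounds of the same order. Their systems are Tseitin formulas, and the logarithm is the length of a routing path in an expander. This raises a second problem.

\begin{quote}
\emph{Can a different formula, or the classical adversary, remove the logarithm?}
\end{quote}

We settle both problems, the second using the \emph{certificate games} of Chakraborty, G\'al, G\"o\"os, Laplante, Mittal and Sunny~\cite{CGGLMS}. In such a game, two players hold inputs with different function values. Without communicating, they must name the same index, and their inputs must differ there. The main idea of~\cite{CGGLMS} is that shared randomness lets the players agree with probability comparable to the overlap of their individual choices. As a result, the inverse winning probability $\CGpub$ is $\Theta(\CMM)$. That paper does not study critical block sensitivity.

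\subsection{Our results}

\paragraph{A block sensitivity barrier for the quantum adversary:}
Let $\MM$ be the positive quantum adversary bound. We prove (Theorem~\ref{thm:MM}) that every partial Boolean function satisfies
\[
\MM(f)\leq 2\,\cbs(f).
\]
For total functions the same theorem gives
\[
\MM(f)\leq 2\sqrt{\bs^0(f)\,\bs^1(f)},
\]
where $\bs^c$ is the largest block sensitivity on $f^{-1}(c)$. The earlier bounds for total functions were $\sqrt{\C^0(f)\C^1(f)}$, in terms of certificate complexity~\cite{SS06,Zha05}, and $O(\FC(f))$~\cite{KT16}. Both can be polynomially larger than ours~\cite{GSS16}.

\paragraph{The gap with the classical adversary:}
We deduce (Theorem~\ref{thm:quadratic}) that for every partial Boolean function,
\[
\tfrac12\,\cbs(f)\leq\CMM(f)\leq 8\,\cbs(f)^2 .
\]
An explicit function has $\CMM=\Omega(\cbs^2)$ (Theorem~\ref{thm:star}). The answer to the first problem is therefore exactly a power $2$.

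\paragraph{A characterization that does not mention extensions:}
We describe hard distributions for the certificate game by graphs whose vertices are copies of inputs. Let $\rho(f)$ be the supremum of the edge density over those graphs in which each index has a forest-like support (Definition~\ref{def:rho}). We prove (Theorem~\ref{thm:char}) that
\[
\rho(f)\leq\cbs(f)\leq2\rho(f).
\]

\paragraph{Constraint satisfaction problems:}
We give a public coin strategy for the certificate game of any unsatisfiable system of arity $k$ on $n$ Boolean variables. It shows (Theorem~\ref{thm:csp}) that
\[
\tfrac12\,\cbs(S)\leq \CMM(S)\leq\CGpub(S)=O\!\left(\frac{n\log k}{\log n}\right).
\]
The bound does not depend on the number of constraints or on how often a variable occurs. It is attained for every even $k\geq4$ and infinitely many $n$ (Theorem~\ref{thm:butterfly}). The answer to the second problem is therefore no.

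\section{Certificate games and game graphs}

We write $D(x,y)=\{i:x_i\neq y_i\}$. Two inputs of a search problem are \emph{incompatible} if $S(x)\cap S(y)=\emptyset$. We assume throughout that some incompatible pair exists. In particular, Boolean functions are nonconstant.

\subsection{Certificate games for search problems}

\begin{definition}[Public coin certificate game]
A \emph{strategy} is a random map $\ell:\zone^n\to[n]$, known to both players. It \emph{wins} on $(x,y)$ if $\ell(x)=\ell(y)\in D(x,y)$. We set
\[
\CGpub(S)=\min_{\ell}\ \max_{x,y\text{ incompatible}}\ \frac{1}{\Pr[\ell\text{ wins on }(x,y)]}.
\]
\end{definition}

For a partial Boolean function this is the definition in~\cite{CGGLMS}. The two players then receive inputs from disjoint sets, so their two rules can be written as one map.

\subsection{Game graphs}

A \emph{game graph} for a partial Boolean function $f$ is a finite nonempty multigraph $H=(V,E)$ whose vertices carry labels from $\Dom(f)$. Every edge must join a vertex labelled by a $0$-input to a vertex labelled by a $1$-input. Many vertices may have the same label. The \emph{$i$-th cut} $H_i$ consists of the edges whose two labels differ at index $i$.

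\begin{definition}[Orientable game graph]\label{def:rho}
A game graph is \emph{orientable} if, for every $i$, the edges of $H_i$ can each be assigned to one of their endpoints so that no vertex receives two of them. We set
\[
\rho(f)=\sup\{|E|/|V| : (V,E)\text{ is an orientable game graph for }f\}.
\]
\end{definition}

The assignments for different indices need not be related. If every cut is a forest, then $H$ is orientable: root each tree and assign each edge to its lower endpoint.

A uniformly random edge of an orientable graph is a hard distribution for the certificate game. Indeed, fix a deterministic map $\ell$. If it wins on an edge with index $i$, charge that edge to the endpoint that receives it in $H_i$. A vertex outputs only one index, so it is charged at most once. The map therefore wins on at most $|V|$ edges, and $\rho(f)\leq\CGpub(f)$.

\section{Overview of our techniques}

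Our lower bounds on $\cbs$ come from orientable graphs, which also give hard distributions for the certificate game. Our upper bound for constraint systems comes from a strategy for it.

\paragraph{Lower bounds.}
Given an orientable graph, we place a midpoint on each edge. The assignment in $H_i$ decides which half of the edge contains index $i$. At any vertex, the blocks leading to the incident midpoints are then disjoint. Every midpoint disagrees with one of its endpoints, however the function is extended. Hence $\cbs$ is at least the edge density.

To construct a dense orientable graph, we make many copies of each input and sample edges according to an adversary matrix $\Gamma$. The density is governed by $\|\Gamma\|$. The expected number of cycles in the $i$-th cut is governed by the norm of the $i$-th masked matrix. If that norm is below $1$, the expected number of cycles stays bounded as the number of copies grows, and we can afford to break all of them. This explains why the quantum adversary bound appears. Orienting a subcritical random graph is familiar from cuckoo hashing~\cite{PR04}, and removing its few cycles is Erd\H{o}s's deletion method.

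\paragraph{Upper bounds.}
Our strategy resembles the one for the approximate index function in~\cite{CGGLMS}. If the inputs are far apart, a shared random index often wins. If they are close, each player forms a short list, and a shared random order lets them pick a common element. The new step is to construct these lists for an arbitrary constraint system. We show that when the inputs are close, local searches from both of them encounter one particular constraint, and this constraint reads a bit on which the inputs differ.

\section{Preliminaries}

Below, $p$ ranges over families of probability distributions $p_x$ on $[n]$, one for each input. We write $p_x(B)=\sum_{i\in B}p_x(i)$. Logarithms are in base $2$.

\begin{definition}[Adversary bounds]
For a search problem $S$ and a partial Boolean function $f$,
\begin{align*}
\CMM(S)&=\min_p\ \max_{x,y\text{ incompatible}}\ \Big(\sum_{i\in D(x,y)}\min\{p_x(i),p_y(i)\}\Big)^{-1},\\
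\MM(f)&=\min_p\ \max_{f(x)=0,\ f(y)=1}\ \Big(\sum_{i\in D(x,y)}\sqrt{p_x(i)p_y(i)}\Big)^{-1}.
\end{align*}
\end{definition}

An \emph{adversary matrix} for $f$ is a nonzero, nonnegative matrix $\Gamma$ with rows indexed by $f^{-1}(0)$ and columns by $f^{-1}(1)$. Let $\Gamma_i$ be obtained from $\Gamma$ by zeroing the entries $(x,y)$ with $x_i=y_i$. We write $\|\cdot\|$ for the spectral norm.

\begin{theorem}[\v{S}palek and Szegedy~\cite{SS06}]\label{thm:SS}
For every partial Boolean function $f$,
\[
\MM(f)=\max_\Gamma\frac{\|\Gamma\|}{\max_i\|\Gamma_i\|},
\]
where $\Gamma$ ranges over the adversary matrices for $f$.
\end{theorem}

\begin{theorem}[Chakraborty et al.~\cite{CGGLMS}]\label{thm:CG}
For every partial Boolean function $f$, $\CGpub(f)=\Theta(\CMM(f))$.
\end{theorem}

We also need three known inequalities. Up to constants, the first and third are from~\cite{ABK21}. The second is the marginal argument of~\cite{CGGLMS}. We include their short proofs.

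\begin{proposition}\label{prop:known}
For every search problem $S$ and every partial Boolean function $f$:
\begin{enumerate}
\item $\cbs(S)\leq2\,\CMM(S)$;
\item $\CMM(S)\leq\CGpub(S)$;
\item $\CMM(f)\leq2\,\MM(f)^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Item 1.} Let $p$ attain $m=\CMM(S)$. Say that $z$ is \emph{close} to a critical input $x$ if $p_x(D(x,z))<1/(2m)$. In that case $x$ and $z$ are not incompatible, so the unique answer of $x$ is valid for $z$.

Suppose that $z$ is close to two critical inputs $x$ and $x'$. Since $D(x,x')\subseteq D(x,z)\cup D(x',z)$,
\[
\sum_{i\in D(x,x')}\min\{p_x(i),p_{x'}(i)\}\leq p_x(D(x,z))+p_{x'}(D(x',z))<1/m .
\]
Thus $x$ and $x'$ have the same answer. Let $F(z)$ be the answer of a critical input to which $z$ is close, if there is one, and any valid answer otherwise. Every sensitive block $B$ at a critical input $x$ has $p_x(B)\geq1/(2m)$. At most $2m$ such blocks can be disjoint.

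\textbf{Item 2.} Given a strategy $\ell$, let $p_x(i)=\Pr[\ell(x)=i]$. Then $\Pr[\ell(x)=\ell(y)=i]\leq\min\{p_x(i),p_y(i)\}$. Sum over $i\in D(x,y)$.

\textbf{Item 3.} Write the product $p_x(i)p_y(i)$ as the minimum times the maximum. The maxima sum to at most $2$, so Cauchy--Schwarz gives
\[
\Big(\sum_{i\in D(x,y)}\sqrt{p_x(i)p_y(i)}\Big)^2\leq2\sum_{i\in D(x,y)}\min\{p_x(i),p_y(i)\}.\qedhere
\]
\end{proof}

\section{Lower bounds on critical block sensitivity}

\subsection{From orientable graphs to disjoint blocks}

We write $x_w$ for the label of a vertex $w$.

\begin{lemma}[Midpoint lemma]\label{lem:mid}
Let $H=(V,E)$ be an orientable game graph for $f$, and let $F$ be any total extension of $f$. Then
\[
|E|\leq\sum_{w\in V}\bs(F,x_w).
\]
\end{lemma}

\begin{proof}
Fix an assignment for each cut as in Definition~\ref{def:rho}. For an edge $e$ and an endpoint $w$ of $e$, let
\[
B(e,w)=\{i: e\in H_i\text{ and $e$ is assigned to $w$ in $H_i$}\}.
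\]
If $e$ joins $w$ and $w'$, then $B(e,w)$ and $B(e,w')$ partition $D(x_w,x_{w'})$. Flipping the first set in $x_w$, or the second in $x_{w'}$, therefore gives the same point $z_e$.

Since $F(x_w)\neq F(x_{w'})$, the value $F(z_e)$ differs from the value at one of the endpoints. Charge $e$ to that endpoint. If $e$ is charged to $w$, then $B(e,w)$ is a sensitive block at $x_w$.

For a fixed vertex $w$, the sets $B(e,w)$ are pairwise disjoint, because $w$ receives at most one edge from each cut. Hence at most $\bs(F,x_w)$ edges are charged to $w$.
\end{proof}

\subsection{From adversary matrices to orientable graphs}

\begin{lemma}[Forest lemma]\label{lem:forest}
Let $\Gamma$ be an adversary matrix for $f$ with $\|\Gamma_i\|\leq1$ for all $i$, and let $0<\tau<1$. There is a constant $K=K(f,\tau)$ with the following property. For all reals $N_0,N_1>0$, there is a game graph such that
\begin{enumerate}
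\item every cut is a forest;
\item for $c\in\zone$, at most $N_c+K$ vertices have a label in $f^{-1}(c)$;
\item there are at least $\tau\|\Gamma\|\sqrt{N_0N_1}-K$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Gamma$ is nonnegative, there are nonnegative unit vectors $u,v$ with $u^{\mathsf T}\Gamma v=\|\Gamma\|$. Create
\[
n_x=\lfloor N_0u_x^2\rfloor+1
\qquad\text{and}\qquad
n_y=\lfloor N_1v_y^2\rfloor+1
\]
vertices labelled by each $x\in f^{-1}(0)$ and each $y\in f^{-1}(1)$, respectively. The side with value $c$ has at most $N_c+|\Dom(f)|$ vertices.

Join each copy of $x$ to each copy of $y$ independently with probability
\[
\pi(x,y)=\frac{\tau\,\Gamma(x,y)}{\sqrt{n_xn_y}}.
\]
This is at most $1$, since $\Gamma(x,y)\leq\|\Gamma_i\|\leq1$ for any $i\in D(x,y)$. The expected number of edges is
\begin{equation}\label{eq:edges}
\tau\sum_{x,y}\Gamma(x,y)\sqrt{n_xn_y}
\;\geq\;\tau\sqrt{N_0N_1}\sum_{x,y}u_x\Gamma(x,y)v_y
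\;=\;\tau\|\Gamma\|\sqrt{N_0N_1}.
\end{equation}

We next count the cycles in the $i$-th cut. The graph is simple and bipartite, so a cycle has length $2r$ with $r\geq2$. Consider a sequence of labels $x^1,y^1,\dots,x^r,y^r$, and put $x^{r+1}=x^1$. There are at most $\prod_j n_{x^j}n_{y^j}$ sequences of distinct vertices with these labels. Each of them forms a cycle in the $i$-th cut with probability
\[
\prod_{j=1}^r
\frac{\tau\,\Gamma_i(x^j,y^j)}{\sqrt{n_{x^j}n_{y^j}}}\cdot
\frac{\tau\,\Gamma_i(x^{j+1},y^j)}{\sqrt{n_{x^{j+1}}n_{y^j}}}.
\]
The denominators multiply to $\prod_j n_{x^j}n_{y^j}$, so the numbers of copies cancel. Summing over the labels, the expected number of cycles of length $2r$ in the $i$-th cut is at most
\[
\tau^{2r}\,\mathrm{tr}\big((\Gamma_i\Gamma_i^{\mathsf T})^r\big)\leq\tau^{2r}\,|\Dom(f)|.
\]
The expected number of cycles of all lengths, over all cuts, is therefore at most
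\[
K=\frac{n\,|\Dom(f)|}{1-\tau^2}.
\]

Delete one edge from each of these cycles. Every cut is now a forest. By~\eqref{eq:edges}, the expected number of remaining edges is at least $\tau\|\Gamma\|\sqrt{N_0N_1}-K$, so some outcome has at least this many. Item 2 holds because $K\geq|\Dom(f)|$.
\end{proof}

The constant $K$ may be exponential in $n$. This is harmless, because it does not depend on $N_0$ or $N_1$.

\begin{theorem}\label{thm:MM}
Let $f$ be a (possibly partial) Boolean function and let $F$ be any total extension of $f$. For $c\in\zone$, put $b_c=\max_{x\in f^{-1}(c)}\bs(F,x)$. Then
\[
\MM(f)\leq2\sqrt{b_0b_1}.
\]
In particular, $\MM(f)\leq2\,\cbs(f)$. If $f$ is total, then $\MM(f)\leq2\sqrt{\bs^0(f)\,\bs^1(f)}$.
\end{theorem}

\begin{proof}
Since $f$ is nonconstant, $b_0,b_1\geq1$. By Theorem~\ref{thm:SS} and rescaling, there is an adversary matrix with $\max_i\|\Gamma_i\|=1$ and $\|\Gamma\|=\MM(f)$.

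Fix $0<\tau<1$, and apply Lemma~\ref{lem:forest} with $N_0=b_1N$ and $N_1=b_0N$. The resulting graph is orientable, so Lemma~\ref{lem:mid} gives
\[
\tau\,\MM(f)\sqrt{b_0b_1}\,N-K\leq b_0(b_1N+K)+b_1(b_0N+K).
\]
Divide by $N$ and let $N\to\infty$. Then let $\tau\to1$.
\end{proof}

\section{A matching characterization}

We now show that the midpoint lemma is always tight up to a factor of two. The proof relaxes the choice of an extension to a linear program, and reads an orientable graph from the dual solution.

\begin{theorem}\label{thm:char}
For any (possibly partial) Boolean function $f$, $\rho(f)\leq\cbs(f)\leq2\rho(f)$.
\end{theorem}

\begin{proof}
The first inequality is Lemma~\ref{lem:mid}, applied to an optimal extension. We prove the second.

A \emph{packing} is a family of pairwise disjoint nonempty subsets of $[n]$. A \emph{triple} is a tuple $(x,z,y)$ with $f(x)=0$, $f(y)=1$ and $z\in\zone^n$. Its \emph{ends} are the pairs $(x,D(x,z))$ and $(y,D(y,z))$.

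Introduce a variable $a_x(B)\geq0$ for each $x\in\Dom(f)$ and each nonempty $B\subseteq[n]$, and set $a_x(\emptyset)=0$. Consider the program that minimizes $t$ subject to
\begin{align}
a_x(D(x,z))+a_y(D(y,z))&\geq1&&\text{for every triple }(x,z,y),\label{eq:lp1}\\
\sum_{B\in\mathcal P}a_x(B)&\leq t&&\text{for every }x\in\Dom(f)\text{ and every packing }\mathcal P.\label{eq:lp2}
\end{align}
Every triple has an end with a nonempty block, so the program is feasible. Let $t^*$ be its value.

\textbf{Rounding the primal.} Take an optimal solution, and say that $z$ is close to $x\in\Dom(f)$ if $a_x(D(x,z))<1/2$. Every input in the domain is close to itself. By~\eqref{eq:lp1}, no point is close to both a $0$-input and a $1$-input.

Let $F(z)=1$ exactly when $z$ is close to some $1$-input. Then $F(z)=f(x)$ whenever $z$ is close to $x$. Thus $F$ extends $f$, and every sensitive block $B$ at $x\in\Dom(f)$ has $a_x(B)\geq1/2$. By~\eqref{eq:lp2}, $\cbs(f)\leq2t^*$.

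\textbf{Reading the dual.} By linear programming duality, there are nonnegative rationals $\alpha_T$, indexed by triples, and $\beta_{x,\mathcal P}$, indexed by inputs and packings, such that
\[
\sum_T\alpha_T=t^*,\qquad\sum_{x,\mathcal P}\beta_{x,\mathcal P}=1,
\]
and, for every $x\in\Dom(f)$ and every nonempty $B$,
\begin{equation}\label{eq:dual}
\sum_{T\text{ with end }(x,B)}\alpha_T\leq\sum_{\mathcal P\ni B}\beta_{x,\mathcal P}.
\end{equation}
Let $N$ be any common multiple of their denominators.

For each $x$ and $\mathcal P$, create $N\beta_{x,\mathcal P}$ vertices labelled $x$. Give each of them one \emph{socket} of type $B$ for every $B\in\mathcal P$. Also create one spare vertex for every label in $\Dom(f)$.

For each triple $T$, create $N\alpha_T$ edges. Attach an end $(x,B)$ with $B\neq\emptyset$ to an unused socket of type $B$ at a vertex labelled $x$. There are enough sockets by~\eqref{eq:dual}. Attach an end $(x,\emptyset)$ to the spare vertex labelled $x$.

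If an edge lies in the $i$-th cut, then exactly one of its two blocks contains $i$. Assign the edge to the corresponding endpoint. A vertex has at most one socket whose type contains $i$, and each socket is used at most once. The graph is therefore orientable. It has $Nt^*$ edges and $N+|\Dom(f)|$ vertices. Letting $N\to\infty$ gives $\rho(f)\geq t^*$.
\end{proof}

\section{The gap with the classical adversary}

\begin{theorem}\label{thm:quadratic}
For any (possibly partial) Boolean function $f$,
\[
\tfrac12\,\cbs(f)\leq\CMM(f)\leq8\,\cbs(f)^2 .
\]
Consequently, $\CGpub(f)=O(\cbs(f)^2)$.
\end{theorem}

\begin{proof}
Combine items 1 and 3 of Proposition~\ref{prop:known} with Theorem~\ref{thm:MM}. The last statement follows from Theorem~\ref{thm:CG}.
\end{proof}

For tightness we use a promise version of the star function in~\cite{GSS16}, where the construction is credited to Tal. The promise allows us to choose an extension that tolerates missing edges.

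\begin{definition}[$\Star$]
The input to $\Star_M$ is a graph on $M$ vertices, given by $\binom M2$ bits. Its value is $0$ on the empty graph and $1$ on each of the $M$ spanning stars. It is undefined elsewhere.
\end{definition}

\begin{theorem}\label{thm:star}
For $M\geq9$, $\CMM(\Star_M)\geq M/2$ and $\cbs(\Star_M)\leq2\sqrt M+1$.
\end{theorem}

\begin{proof}
Each edge belongs to exactly two stars. Whichever distribution is assigned to the empty graph, some star therefore has probability at most $2/M$ under it. This proves the first bound.

For the second, put $t=\lceil\sqrt M\rceil$. Let $F(z)=1$ exactly when the graph $z$ has a vertex of degree at least $M-t$. This extends $\Star_M$.

A sensitive block at a star must contain at least $t$ of the $M-1$ edges at its center. At most $(M-1)/t\leq\sqrt M$ such blocks can be disjoint.

Now take $r\geq1$ disjoint sensitive blocks at the empty graph. They are edge-disjoint graphs $G_1,\dots,G_r$, and each $G_j$ has a vertex $v_j$ at which it misses at most $t-1$ edges. The vertices $v_j$ are distinct, since $2(M-t)>M-1$. For $j\neq j'$, the edge $\{v_j,v_{j'}\}$ is missing from at least one of $G_j$ and $G_{j'}$. Hence $\binom r2\leq r(t-1)$, which gives $r\leq2t-1\leq2\sqrt M+1$.
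\end{proof}

\section{Certificate games for constraint satisfaction}

Let $\Phi=(\Phi_1,\dots,\Phi_m)$ be an unsatisfiable system of constraints on $n$ Boolean variables. Each constraint $\Phi_j$ is a predicate on a nonempty set of at most $k$ variables, called its \emph{scope}. We say that $\Phi$ has arity $k$. The search problem $S_\Phi$ asks for the index of a violated constraint. Unsatisfiable $k$-CNF formulas are a special case.

\subsection{A strategy for every system}

Let $c(z)$ be the smallest index of a constraint violated by $z$. A \emph{step} from $z$ flips one variable in the scope of $\Phi_{c(z)}$. This is the branching rule of local search algorithms for satisfiability~\cite{DGH+02}. For $r\geq0$, let $A_r(x)$ be the union of the scopes of $\Phi_{c(z)}$, over all $z$ reachable from $x$ in at most $r$ steps. For $k\geq2$,
\begin{equation}\label{eq:list}
|A_r(x)|\leq k(1+k+\dots+k^r)\leq2k^{r+1}.
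\end{equation}

\begin{lemma}[Meeting lemma]\label{lem:meet}
If $x$ and $y$ are incompatible and $|D(x,y)|\leq r$, then
\[
A_r(x)\cap A_r(y)\cap D(x,y)\neq\emptyset .
\]
\end{lemma}

\begin{proof}
Let $Q$ be the subcube of points that agree with $x$ and $y$ outside $D(x,y)$. Choose $w\in Q$ to maximize $c(w)$, and put $j=c(w)$.

We claim that from any starting point in $Q$, some sequence of at most $r$ steps reaches a point $z$ with $c(z)=j$. Suppose that the current point $z\in Q$ has $c(z)\neq j$. Then $c(z)<j$ by the choice of $w$. The constraint $\Phi_{c(z)}$ is thus violated by $z$ and satisfied by $w$, so its scope contains a variable on which they differ. Flip that variable. The new point is in $Q$ and is closer to $w$. The initial distance is at most $r$, which proves the claim.

Applying the claim to $x$ and to $y$ shows that the scope of $\Phi_j$ lies in both $A_r(x)$ and $A_r(y)$. If this scope avoided $D(x,y)$, then every point of $Q$ would violate $\Phi_j$. In particular $x$ and $y$ would both violate it, contrary to their incompatibility.
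\end{proof}

\begin{theorem}\label{thm:csp}
Let $n,k\geq2$. For any unsatisfiable system $\Phi$ of arity $k$ on $n$ Boolean variables,
\[
\tfrac12\,\cbs(S_\Phi)\leq\CMM(S_\Phi)\leq\CGpub(S_\Phi)=O\!\left(\frac{n\log k}{\log n}\right),
\]
where the implied constant is absolute.
\end{theorem}

\begin{proof}
The first two inequalities are in Proposition~\ref{prop:known}. If $k>n^{1/4}$, a shared uniform index wins with probability at least $1/n$, which suffices.

Otherwise, put $h=\lceil\log n/(2\log k)\rceil$, so that $k^h\leq k\sqrt n\leq n^{3/4}$. The players toss a shared fair coin to choose between two strategies.

\begin{itemize}
\item \textbf{Strategy 1.} Both output the same uniformly random index.
\item \textbf{Strategy 2.} They draw a shared uniformly random order of $[n]$. A player holding $x$ outputs the first element of $A_{h-1}(x)$ in this order.
\end{itemize}

Strategy 2 is the min-wise hashing rule~\cite{Bro97}, which is applied to certificates in~\cite{CGGLMS}.

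Let $x$ and $y$ be incompatible. If $|D(x,y)|\geq h$, then Strategy 1 wins with probability at least $h/n$. If $|D(x,y)|\leq h-1$, then Lemma~\ref{lem:meet} provides an index of $D(x,y)$ that lies in both lists. Strategy 2 wins whenever this index comes first in the union of the lists. By~\eqref{eq:list}, this happens with probability at least $1/(4k^h)$. Therefore
\[
\CGpub(S_\Phi)\leq2\max\{n/h,\ 4k^h\}\leq\max\lef\{\frac{4n\log k}{\log n},\ 8n^{3/4}\right\}=O\!\left(\frac{n\log k}{\log n}\right).\qedhere
\]
\end{proof}

\subsection{Tightness}

For constant arity, the matching order $n/\log n$ is due to G\"o\"os and Pitassi~\cite{GP18}. To obtain the dependence on $k$, we apply their argument with three violated vertices to a wrapped butterfly. Its edges can be partitioned exactly into routing paths.

\begin{theorem}\label{thm:butterfly}
For all integers $q,d\geq2$, there is an unsatisfiable system $\Phi$ of arity $2q$ on $n=dq^{d+1}$ variables with
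\[
\cbs(S_\Phi)\geq\frac{n}{4d}\geq\frac{n\log q}{4\log n}.
\]
\end{theorem}

\begin{proof}
Consider the multigraph with vertices $(j,a)\in\mathbb Z_d\times\mathbb Z_q^d$, where the coordinates of $a$ are indexed by $\mathbb Z_d$. For each vertex $(j,a)$ and each $t\in\mathbb Z_q$, there is an edge $(j,a,t)$ from $(j,a)$ to $(j+1,a+te_j)$. The graph is connected and has no loops. It has degree $2q$ and $n=dq^{d+1}$ edges.

The Tseitin system has one variable per edge and one constraint per vertex. At one fixed vertex, the incident variables must have odd sum. At every other vertex, they must have even sum. Every assignment violates an odd number of constraints.

Flipping the edges of a path from $u$ to $u'\neq u$ toggles the constraints at $u$ and $u'$ and no others. By connectivity, every odd set $U$ of vertices is the violated set of some assignment. Moreover, flipping a fixed path is a bijection from the assignments with violated set $U$ to those with violated set $U\triangle\{u,u'\}$.

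Call the vertices $(0,a)$ \emph{terminals}. For $a,g\in\mathbb Z_q^d$, let $P(a,g)$ be the walk of length $d$ that starts at $(0,a)$ and uses $t=g_j$ at level $j$. It ends at $(0,a+g)$. Write $\mathbf 1$ for the all-ones vector. For fixed $g$, the $q^{d+1}$ walks
\[
P(a,g+s\mathbf 1),\qquad a\in\mathbb Z_q^d,\ s\in\mathbb Z_q,
\]
are edge-disjoint. Indeed, an edge $(j,a',t)$ on such a walk determines $s=t-g_j$, and then determines $a$.

Fix a solution function $F$. Choose a uniform terminal $v$, a uniform assignment $x$ that violates only $v$, and an independent uniform $g$. The input $x$ is critical, and $F(x)=v$.

Let $P$ be a uniformly random one of the $q^{d+1}$ walks, with endpoints $u$ and $u'$. Then $v,u,u'$ are independent uniform terminals. There are at least four terminals, so these three are distinct with probability at least $\frac34\cdot\frac12=\frac38$.

Conditioned on any distinct $v,u,u'$, the assignment $x^P$ is uniform among those with violated set $\{v,u,u'\}$. Given that set, $x^P$ is therefore independent of which of its three elements is $v$. It follows that $F(x^P)\neq v$ with conditional probability $2/3$.

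The expected number of sensitive walks is thus at least $\frac38\cdot\frac23\,q^{d+1}=n/(4d)$. Since the walks are disjoint, some critical $x$ has $\bs(F,x)\geq n/(4d)$. Finally, $\log n\geq d\log q$.
\end{proof}

The lower bound also holds for the $2q$-CNF obtained by writing one clause for each forbidden assignment of each constraint. A violated constraint has exactly one violated clause, so the critical inputs are unchanged. Every solution function for the clauses induces one for the constraints, with no more sensitive blocks.

\begin{corollary}
For every even $k\geq4$, the largest possible values of $\cbs(S_\Phi)$, $\CMM(S_\Phi)$ and $\CGpub(S_\Phi)$ over unsatisfiable $k$-CNF formulas on $n$ variables are $\Theta(n\log k/\log n)$, for infinitely many $n$. The implied constants do not depend on $k$.
\end{corollary}

\section{Relations and separations between measures}

For partial Boolean functions, we now have the following chain up to constant factors:
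\[
\MM\ \lesssim\ \rho\ \approx\ \cbs\ \lesssim\ \CMM\ \approx\ \CGpub\ \lesssim\ \MM^2 .
\]
Each of the three gaps can be trivial or as large as the chain allows, as the following examples show up to constants.

\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
Function & $\MM$ & $\cbs$ & $\CMM$\\
\hline\hline
Parity on $n$ bits & $n$ & $n$ & $n$\\
\hline
$\mathsf{OR}$ on $n$ bits & $\sqrt n$ & $n$ & $n$\\
\hline
$\Star_M$ & $\sqrt M$ & $\sqrt M$ & $M$\\
\hline
\end{tabular}
\end{center}

The first two rows are standard. The last follows from Theorem~\ref{thm:star} and the chain above.

Our quadratic separation uses the promise, and this paper does not determine the corresponding exponent for total functions.

\begin{problem}
Is the power $3/2$ separation of~\cite{GSS16} between $\FC$ and $\bs$ optimal for total functions?
\end{problem}

Theorem~\ref{thm:csp} limits two lower bound methods. It places no upper bound on the communication complexity of the lifted problems.

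\begin{problem}
Is there a query measure that lifts to randomized communication complexity with a gadget of constant size, and that is linear on some formula of bounded width?
\end{problem}

\end{document}
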